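\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[A short proof of the hydrodynamic limit]{A short proof of the hydrodynamic limit\\ of the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jerrard and Spirn showed that the Gross-Pitaevskii equation on $\R^2$, with a
slowly diverging number of vortices, yields weak solutions of the
incompressible Euler equations for every initial vorticity that is a
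probability measure in $H^{-1}$ with finite second moment. We give a short
proof of their theorem. The refined Jacobian estimates on which the original
argument rests are replaced by an exact splitting of the energy and a
hole-filling iteration. Apart from textbook analysis, we use only the
well-posedness of the Cauchy problem.
\end{abstract}

\maketitle

\section{introduction}

This paper concerns the passage, as $\e\to0$, from the Gross-Pitaevskii equation
\begin{equation}\label{nls}
i\p_t u_\e=\Delta u_\e+\frac1{\e^2}u_\e(1-|u_\e|^2),\qquad u_\e:\R\times\R^2\to\C,
\end{equation}
to the Euler equations in vorticity form,
\begin{equation}\label{Euler}
\p_t\omega+(K*\omega)\cdot\nabla\omega=0,\qquad
K(x)=\frac{x^\perp}{2\pi|x|^2},\quad x^\perp=(-x_2,x_1).
\end{equation}
Writing $(z,w)=\operatorname{Re}(z\bar w)$, we associate to a function $u$ its
current, vorticity and energy density
\[
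j(u)=(iu,\nabla u),\qquad \omega(u)=\curl j(u)=2\det\nabla u,\qquad
e(u)=\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\e^2}.
\]
A single vortex is modelled by a function $\phi_\e$ attaining
\begin{equation}\label{I.def}
I:=\min\Big\{\int_{B_{\sqrt\e}}e(f)\ :\ f\in H^1_{loc}(\R^2;\C),\ \
f=\frac{x_1+ix_2}{|x|}\ \text{ for }|x|\ge\sqrt\e\Big\}.
\end{equation}
Our aim is a new proof of the following result. The norm $\|\cdot\|_*$ and the
notion of weak solution are recalled in Section \ref{ss.weak}.

\begin{theorem}[Jerrard and Spirn {\cite[Theorem 1]{JS}}]\label{T1}
Let $\omega_0\in H^{-1}(\R^2)$ be a probability measure with finite second
moment. Let $n=n_\e$ satisfy $1\ll n\ll(\ln|\ln\e|)^{1/2}$, and let
$a^\e\in(\R^2)^n$ satisfy $\frac1n\sum_k\delta_{a^\e_k}\rightharpoonup\omega_0$ and
\begin{equation}\label{M0}
\frac1n\sum_k|a^\e_k|^2\le M_0,\qquad
\frac{-1}{n(n-1)}\sum_{k\ne m}\ln|a_k^\e-a_m^\e|\le M_0
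\end{equation}
with $M_0$ independent of $\e$. Let $u_\e$ solve \eqref{nls} with initial data
$u^0=\prod_k\phi_\e(\cdot-a_k^\e)$, and set
\begin{equation}\label{rescaled}
\widetilde\omega_\e(t)=\frac1{2\pi n}\,\omega\Big(u_\e\Big(-\frac t{4\pi n}\Big)\Big).
\end{equation}
Then $\widetilde\omega_\e$ is continuous in $t$ for the norm $\|\cdot\|_*$, and
for every $T>0$, every sequence $\e\to0$ has a subsequence along which
$\widetilde\omega_\e$ converges in this norm, uniformly for $|t|\le T$. Any
such limit $\omega$ is a weak solution of \eqref{Euler} with initial data
$\omega_0$, and each $\omega(t)$ is a probability measure in $H^{-1}$ with
finite second moment.
\end{theorem}

\begin{remark}
The rescaled time is printed in \cite{JS} as $t/(2\pi n)$. Since \eqref{nls}
gives $\p_t|u_\e|^2=2\dv j(u_\e)$, the fluid velocity is $-2j(u_\e)$, and the
scaling that produces \eqref{Euler} with no extra constant is \eqref{rescaled};
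compare \cite{Se}. The two families differ by the substitution $t\mapsto-2t$.
As we allow all $T$ and both signs of $t$, this affects only the constant in
the limiting equation. The hypothesis $\int x\,d\omega_0=0$ of \cite{JS} is
not needed.
\end{remark}

\subsection{a weak norm, and weak solutions}\label{ss.weak}
We write $\|\cdot\|_*$ for the $X^*_{\ln}$ norm of \cite{JS}:
\begin{gather*}
\|\mu\|_*=\sup\big\{\langle\mu,\psi\rangle:\ \psi\in C^1_c(\R^2),\ \|\psi\|_{X_{\ln}}\le1\big\},\\
\|\psi\|_{X_{\ln}}=\big\|(1+\ln^+|x|)\nabla\psi\big\|_{L^\infty}.
\end{gather*}
It is applied to differences of measures. By mollification, compactly
supported Lipschitz functions are also admissible test functions.

A weakly continuous family of probability measures $\omega(t)$ is a weak
solution of \eqref{Euler} if, for every $\psi\in C^\infty_c(\R\times\R^2)$,
\begin{equation}\label{weak}
\Big[\int\psi\,d\omega\Big]_0^t=\int_0^t\Big(\int\p_t\psi\,d\omega
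+\iint H_\psi\,d\omega\,d\omega\Big)dt'.
\end{equation}
Here $H_\psi(x,y)=\frac12K(x-y)\cdot(\nabla\psi(x)-\nabla\psi(y))$ for $x\ne y$,
and $H_\psi(x,x)=0$.

\subsection{infinite-energy solutions}
Fix a smooth function $U$ that agrees with $u^0$ outside a compact set. It is
bounded, has modulus one near infinity, and $\nabla^kU\in L^2$ for $k\ge2$. For
such $U$, Bethuel and Smets \cite{BS} proved the following. \emph{For initial
data in $U+H^1(\R^2)$, equation \eqref{nls} has a unique solution in
$C(\R;U+H^1)$, and this solution conserves}
\[
\E(u)=C_U+\int\Big(\frac12|\nabla z|^2-(\Delta U,z)+\frac{(1-|u|^2)^2}{4\e^2}\Big),
\qquad z=u-U.
\]
The functional $\E$ is continuous on $U+H^1$. Integrating by parts, we see
that the constant $C_U$ can be chosen so that
\begin{equation}\label{E.lim}
\E(u)=\lim_{R\to\infty}\Big(\int_{B_R}e(u)-\pi n^2\ln R\Big)
\quad\text{if $u-U$ has compact support.}
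\end{equation}

\subsection{point vortices and the Gross-Pitaevskii equation}
Let $a(t)$ solve the point vortex system
\begin{equation}\label{ODE}
\dot a_k=2\pi\sum_{m\ne k}K(a_k-a_m),\qquad a(0)=a^\e.
\end{equation}
For $\xi\in(\R^2)^n$ we write
\[
\mu_\xi=2\pi\sum_k\delta_{\xi_k},\qquad v_\xi=K*\mu_\xi,\qquad
W(\xi)=-\pi\sum_{k\ne m}\ln|\xi_k-\xi_m|.
\]
The main step towards Theorem \ref{T1} is

\begin{theorem}\label{T2}
There is an absolute constant $c>0$ such that, under the hypotheses of Theorem
\ref{T1}, for every $T>0$ and all sufficiently small $\e$,
\[
\big\|\omega(u_\e(-t/2))-\mu_{a(t)}\big\|_*\le\e^c\qquad\text{for }|t|\le T.
\]
\end{theorem}

For a fixed number of vortices, the point vortex law was derived in
\cite{CJ,LX}, and on the plane in \cite{BJS}; solutions with precise
asymptotics are constructed in \cite{dPJM}. Estimates allowing $n$ to grow
were obtained in \cite{JS08,JS}. Serfaty \cite{Se} reached the Euler equations
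by a modulated energy method in the different regime $|\ln\e|\ll n\ll1/\e$,
for limiting velocities that are Lipschitz. Theorem \ref{T2} is less general
than \cite[Theorem 3]{JS}, which admits more vortices and other initial data
and has an explicit exponent. It is all that Theorem \ref{T1} requires. We do
not treat the random initial data of \cite[Theorem 4]{JS}.

\subsection{organization of this paper}
We keep the scheme of \cite{CJ,JS08,JS}: energy conservation controls $u$ away
from the vortices in terms of their displacement from $a(t)$, and a
Gr\"onwall argument controls the displacement. In \cite{JS} this is carried out
with the refined Jacobian estimates of \cite{JS07}, lower bounds on large
annuli, a $\Gamma$-stability theorem, and two successive differential
inequalities, the second for a time average. We proceed as follows.

\begin{itemize}
\item In Section \ref{S.prelim} we split the energy exactly, relative to the
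field of smeared point vortices. This one identity handles the initial data,
the energy at infinity, and the interaction between vortices. The covariant
energy that appears in it was used in \cite{Se}, and smearing charges by
Newton's theorem goes back to Onsager \cite{O}.
\item In Section \ref{S.loc} we locate the vortices to within $\e^{3/4}$. Only
leading-order information is needed, so the simplest forms of the ball
construction of Jerrard \cite{J} and Sandier \cite{Sa} and of the Jacobian
estimate \cite{JSo,ABO} suffice. We include the proofs.
\item Section \ref{S.hole} contains the main new point. Comparison with the
minimization problem \eqref{I.def}, in the manner of \cite{BBH}, bounds the
excess energy outside small circles by the excess energy on them. Widman's
hole-filling iteration \cite{W} turns this into a coercivity estimate with
error $\e^c$. No lower bound or asymptotic expansion of $I$ is required.
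\item In Section \ref{S.dyn} we prove Theorem \ref{T2} from a single integral
inequality. As in \cite{JS08,JS}, the terms linear in $j(u)-v_a$ are treated by
a Hodge decomposition and conservation of mass.
\item In Section \ref{S.hydro} we deduce Theorem \ref{T1}, by an argument due
to Schochet \cite{Sch} that builds on Delort \cite{D}.
\end{itemize}

\section{preliminaries}\label{S.prelim}

\subsection{notation and parameters}
The system \eqref{ODE} conserves $W(a)$ and $\sum|a_k|^2$. Since
$\sum_{k,m}|a_k-a_m|^2\le2n\sum|a_k|^2$, it follows from \eqref{M0} that
\begin{equation}\label{Lambda}
\sum_{k\ne m}\Lambda(|a_k(t)-a_m(t)|)\le3M_0n^2,\qquad \Lambda(r):=r^2-\ln r>0.
\end{equation}
Thus $a(t)$ exists for all $t$, and
\[
|a_k(t)-a_m(t)|\ge8\rho\quad\text{for }k\ne m,\qquad \rho:=\tfrac18\exp(-3M_0n^2).
\]

We write $\ell=|\ln\e|$ and always take $\e$ small. The letters $C,c$ denote
positive absolute constants, and $L$ denotes a quantity of the form
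$\exp(C'n^2)$ with $C'$ depending only on $M_0$ and $T$. All three may change
from line to line. For example $n,\rho^{-1},|a_k|,|\dot a_k|,|\ddot a_k|\le L$.
The hypothesis on $n$ says that
\begin{equation}\label{Lsmall}
L=\ell^{\,o(1)}.
\end{equation}
In particular, factors $L$, $\ell$ and $\exp(L)$ can be absorbed in $\e^c$ by
decreasing $c$. We fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and we
write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$.

For $u\in U+H^1$ and $z\in H^1$ we have
$j(u+z)-j(u)=(iz,2\nabla u+\nabla z)+\nabla(iu,z)$. Hence, as in
\cite[Lemma 1]{JS},
\begin{equation}\label{cont}
\|\omega(u+z)-\omega(u)\|_*\le
\|z\|_2\Big(2\Big\|\frac{\nabla u}{1+\ln^+|x|}\Big\|_2+\|\nabla z\|_2\Big).
\end{equation}
The right-hand side is finite because $\nabla U=O(|x|^{-1})$. So
$u\mapsto\omega(u)$ is continuous on $U+H^1$ for the norm $\|\cdot\|_*$.

\subsection{splitting the energy}
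Until the end of Section \ref{S.hole}, $a$ stands for $a(t)$ at some fixed
time. Let $\xi\in(\R^2)^n$ satisfy $|\xi_k-a_k|<\rho/2$ for all $k$, and let
$0<s\le\rho$. Set $\Omega_s(\xi)=\R^2\setminus\bigcup_kB_s(\xi_k)$ and
\[
G=\sum_k\ln\max(|x-\xi_k|,s),\qquad A=A_{\xi,s}=\nabla^\perp G.
\]
Directly from this formula,
\begin{equation}\label{A.bds}
|A|\le\frac{L}{s(1+|x|)},\qquad \|A\|_4^2\le\frac Ls .
\end{equation}
For any vector field $V$ let
$e_V(u)=\frac12|\nabla u-iVu|^2+\frac1{4\e^2}(1-|u|^2)^2$, and define
\[
F_{\xi,s}(u)=\int_{\R^2}e_A(u).
\]
This is finite and continuous on $U+H^1$, since $A$ is bounded and
$\nabla U-iAU=O(|x|^{-2})$.

We have $A=v_\xi$ in $\Omega_s(\xi)$ and $A=\nabla\psi_k$ in $B_s(\xi_k)$,
where $\psi_k$ is a smooth branch of $\sum_{m\ne k}\arg(x-\xi_m)$ on
$B_{2\rho}(\xi_k)$. Therefore
\begin{equation}\label{F.split}
F_{\xi,s}(u)=\int_{\Omega_s(\xi)}e_{v_\xi}(u)+\sum_k\int_{B_s(\xi_k)}e(u_k),
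\qquad u_k:=ue^{-i\psi_k}.
\end{equation}

\begin{lemma}\label{L.split}
If $u-U\in H^1$ has compact support, then
\begin{equation}\label{split}
\E(u)=F_{\xi,s}(u)+\pi n\ln\frac1s+W(\xi)+\calR,
\end{equation}
where $\calR=\int\big[A\cdot(j(u)-A)+\frac12(1-|u|^2)|A|^2\big]$. Moreover,
\begin{equation}\label{R.bd}
|\calR|\le\frac Ls\Big(\|\omega(u)-\mu_\xi\|_*+\|1-|u|^2\|_2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square in $e_A(u)$ gives
\[
e(u)=e_A(u)+\tfrac12|A|^2+A\cdot(j(u)-A)+\tfrac12(1-|u|^2)|A|^2.
\]
The measure $\Delta G$ has mass $2\pi$ spread uniformly over each circle
$\p B_s(\xi_k)$, and the mean of $G$ over that circle is $G(\xi_k)$. Thus
\[
\langle\Delta G,G\rangle=\langle\mu_\xi,G\rangle=-2\pi n\ln\frac1s-2W(\xi).
\]
By Green's formula,
$\frac12\int_{B_R}|A|^2=\pi n^2\ln R+\pi n\ln\frac1s+W(\xi)+o(1)$ as
$R\to\infty$, and \eqref{split} follows from \eqref{E.lim}.

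Since $j(u)-A=O(|x|^{-2})$ at infinity, another integration by parts gives
\[
\int A\cdot(j(u)-A)=-\langle\omega(u)-\Delta G,G\rangle
=-\langle\omega(u)-\mu_\xi,G\rangle .
\]
The measure $\omega(u)-\mu_\xi$ has compact support and total mass zero. We may
therefore replace $G$ in the last pairing by the compactly supported function
$\min(G-M,0)$, with $M$ large. Now \eqref{R.bd} follows from \eqref{A.bds}.
\end{proof}

\subsection{the initial data}
Testing \eqref{I.def} with $\min(|x|/\e,1)e^{i\theta}$ shows that
$I\le\frac\pi2\ell+C$. Also $|\phi_\e|\le1$, as otherwise truncating the
modulus would lower the energy.

\begin{lemma}\label{L.data}
The initial data satisfy
\[
\|\omega(u^0)-\mu_{a^\e}\|_*\le\e^c,\qquad
\E(u^0)\le nI+\pi n\ln\frac1{\sqrt\e}+W(a^\e)+\e^c.
\]
\end{lemma}

\begin{proof}
Take $u=u^0$, $\xi=a^\e$ and $s=\sqrt\e$. Outside the balls $B_s(\xi_k)$, the
functions $e_{v_\xi}(u)$, $j(u)-A$ and $1-|u|^2$ vanish. In $B_s(\xi_k)$ we have
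$u_k=\phi_\e(\cdot-\xi_k)$, $|A|\le L$, and $|j(u)-A|\le|\nabla u_k|+L$. Hence
$F_{\xi,s}(u)=nI$ by \eqref{F.split}, and
\[
|\calR|+\|j(u)-A\|_1\le L\sqrt{\e\ell}
\]
by the Cauchy-Schwarz inequality. The second claim now follows from
\eqref{split}. The first follows from
$\|\omega(u)-\mu_\xi\|_*\le\|j(u)-v_\xi\|_1$ and $\|A-v_\xi\|_1=2\pi n\sqrt\e$.
\end{proof}

\section{Localization of the vorticity}\label{S.loc}

In this section and the next we consider functions $u$ such that
\begin{equation}\label{H}
\E(u)<\E(u^0)+\e,\qquad \lambda(u):=\|\omega(u)-\mu_a\|_*<\frac1\ell .
\end{equation}
Recall that $W(a)=W(a^\e)$. If $u-U$ has compact support, then Lemmas
\ref{L.split} and \ref{L.data} give
\begin{equation}\label{upper}
\begin{split}
F_{\xi,s}(u)\le{}&n\Big(I-\pi\ln\frac{\sqrt\e}s\Big)+W(a)-W(\xi)+\e^c\\
&+\frac Ls\Big(\|\omega(u)-\mu_\xi\|_*+\|1-|u|^2\|_2\Big).
\end{split}
\end{equation}
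We abbreviate $F=F_{a,\rho}(u)$.

\begin{proposition}\label{P.loc}
If $u\in U+C_c^\infty$ satisfies \eqref{H}, then
\begin{equation}\label{F.bd}
F\le\pi n\ell+Cn,\qquad \|1-|u|^2\|_2\le\e\ell,
\end{equation}
and there are points $\xi_k\in B_{\rho/2}(a_k)$ such that
\begin{equation}\label{loc}
\|\omega(u)-\mu_\xi\|_*\le L\ell\,\e^{3/4}.
\end{equation}
Moreover, for all $s\in(0,\rho)$ outside a set of measure at most $2n\e^{3/4}$,
\begin{equation}\label{good}
\tfrac12\le|u|\le\tfrac32\ \text{ on }\p B_s(\xi_k)\quad\text{and}\quad
\deg(u,\p B_s(\xi_k))=1\quad\text{for all }k.
\end{equation}
\end{proposition}

\begin{proof}
1. Clearly $\|1-|u|^2\|_2\le2\e\sqrt F$. So \eqref{upper}, with $\xi=a$ and
$s=\rho$, yields
\[
F\le\pi n\ell+Cn+L/\ell+L\e\sqrt F .
\]
In view of \eqref{Lsmall}, this implies \eqref{F.bd}. In the rest of the proof
$A=A_{a,\rho}$, and
\[
r_0=\e\ell^4,\qquad r_1=\e^{3/4},\qquad r_2=\ell^{-3}.
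\]

2. The function $f=\big|1-|u|\big|$ has compact support and is smooth where
$0<f<1$. Since $f\le|1-|u|^2|$ and $|\nabla f|\le|\nabla u-iAu|$, we have
$\int f|\nabla f|\le C\e F$. By the coarea formula and Sard's theorem, $f$ has
a regular value $\kappa\in(1/\ell,2/\ell)$ with
\[
\calH^1(\{f=\kappa\})\le C\e F\ell^2\le r_0 .
\]
Cover each of the finitely many curves forming this level set by a closed disc
with radius equal to its length. Whenever two discs meet, replace them by a
disc that contains both and whose radius is the sum of theirs. This produces
disjoint discs of total radius at most $r_0$. Their complement is connected and
unbounded, so $f<\kappa$ there.

Now dilate all the discs about their centres by a common, continuously
increasing factor, merging as before at each of the finitely many collisions.
For each $r\ge r_0$ we obtain a family $\calB_r$ of disjoint closed discs of
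total radius $r$, whose union increases with $r$. For $B\in\calB_r$ let $x_B$ be
its centre and $d_B=\deg(u,\p B)$. Degrees add when discs merge, so
$N(r)=\sum_{B\in\calB_r}|d_B|$ is nonincreasing.

If $B$ has radius $\sigma$, then by the Cauchy-Schwarz inequality
$\frac12\int_{\p B}|\nabla u|^2\ge\pi(1-\kappa)^2d_B^2/\sigma$. Between
collisions $d\sigma/\sigma=dr/r$. So, if $\mathcal V$ is the union of the discs
of $\calB_{r_2}$,
\begin{equation}\label{balls}
\pi\Big(1-\frac2\ell\Big)^2\int_{r_0}^{r_2}N(r)\,\frac{dr}r
\ \le\ \frac12\int_{\mathcal V}|\nabla u|^2\ \le\ \pi n\ell+Cn.
\end{equation}
The second inequality follows from \eqref{F.bd}, because
\[
\|\nabla u\|_{L^2(\mathcal V)}\le\sqrt{2F}
+\|A\|_\infty\big(|\mathcal V|^{1/2}+\|f\|_2\big)\le\sqrt{2F}+L\ell^{-3}.
\]

3. We claim that
\begin{equation}\label{jac}
\Big\|\omega(u)-2\pi\sum_{B\in\calB_r}d_B\delta_{x_B}\Big\|_*\le L\ell\,r
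\qquad\text{for }r_0\le r\le r_2.
\end{equation}
Let $u'=g(|u|)u$, where $g$ is a fixed smooth function, constant near $0$, with
$g(y)=1/y$ for $y\ge\frac12$. Then $j(u')=g(|u|)^2j(u)$, so
\[
|j(u)-j(u')|\le C\,|1-|u|^2|\,\big(|\nabla u-iAu|+|A|\big).
\]
By \eqref{A.bds} we have $\|A/(1+\ln^+|x|)\|_2\le L$, and it follows that
\[
\|\omega(u)-\omega(u')\|_*\le C\e\sqrt F\,(\sqrt F+L)\le L\ell\e .
\]
Next, $\omega(u')$ vanishes outside the discs of $\calB_r$, since $|u'|=1$
there, and $\int_B\omega(u')=2\pi d_B$ for each $B\in\calB_r$. Also
$\|\omega(u')\|_1\le C\int_{\mathcal V}|\nabla u|^2\le L\ell$. Finally, if
$\|\psi\|_{X_{\ln}}\le1$ then $|\psi-\psi(x_B)|\le r$ in $B$. These facts give
\eqref{jac}.

4. Let $r_0\le r\le r_2$. By \eqref{H} and \eqref{jac},
$\|2\pi\sum_{B\in\calB_r}d_B\delta_{x_B}-\mu_a\|_*\le2/\ell$. Testing with
$\psi=(\rho/2-|x-a_k|)^+$, we find
\[
2\pi\sum_{B\in\calB_r}d_B\psi(x_B)\ge\pi\rho-L/\ell>0.
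\]
So each ball $B_{\rho/2}(a_k)$ contains the centre of a disc of positive degree,
and $N(r)\ge n$. If we had $N(r_1)>n$, the left-hand side of \eqref{balls}
would be at least
\[
\pi\Big(1-\frac2\ell\Big)^2\Big(n\ln\frac{r_2}{r_0}+\ln\frac{r_1}{r_0}\Big)
\ge\pi n\ell+\frac\pi4\ell-Cn\ln\ell,
\]
which contradicts \eqref{balls}. Hence $\calB_{r_1}$ consists of $n$ discs of
degree one, centred at points $\xi_k\in B_{\rho/2}(a_k)$, and of discs of degree
zero. Now \eqref{loc} is \eqref{jac} with $r=r_1$. Property \eqref{good} holds
whenever the circles $\p B_s(\xi_k)$ avoid all discs of $\calB_{r_1}$, and this
excludes a set of radii of measure at most $2nr_1$.
\end{proof}

\section{Energy away from the vortices}\label{S.hole}

As in \cite{JS08,JS}, we measure the displacement of the vortices by
\[
\eta(u)=\sum_k|\langle\omega(u),\Phi_k\rangle|,\qquad
\Phi_k(x)=(x-a_k)\,\chi\Big(\frac{x-a_k}\rho\Big).
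\]
Since $\|\Phi_k\|_{X_{\ln}}\le L$ and $\langle\mu_a,\Phi_k\rangle=0$, we have
$\eta(u)\le L\lambda(u)$. We also set
\[
D(u)=\int_{\Omega_\rho(a)}e_{v_a}(u)\le F .
\]

\begin{proposition}\label{P.coerc}
If $u\in U+H^1$ satisfies \eqref{H}, then \eqref{F.bd} holds, and
\begin{equation}\label{coerc}
\lambda(u)+D(u)\le L\,\eta(u)+\e^c .
\end{equation}
\end{proposition}

The proof uses the following comparison estimate. In it, $(r,\theta)$ are polar
coordinates.

\begin{lemma}\label{L.glue}
Let $\e\le s\le\frac12\sqrt\e$, and let $f$ be smooth near $\overline{B_s}$.
Assume that on $\p B_s$ it has degree one and satisfies $\frac12\le|f|\le\frac32$.
Then
\[
I-\pi\ln\frac{\sqrt\e}s\le\int_{B_s}e(f)+CQ+C\frac{\e^2}{s^2},\qquad
Q:=s\int_{\p B_s}e(fe^{-i\theta})\,d\calH^1 .
\]
\end{lemma}

\begin{proof}
On $\p B_s$ write $f=(1+p)e^{i(\theta+q)}$, where $p,q$ are periodic functions
of $\theta$ and $|p|\le\frac12$. After multiplying $f$ by a constant of modulus
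one, we may assume that $q$ has mean zero. By Wirtinger's inequality and
$s\ge\e$,
\[
\int_0^{2\pi}\Big(p^2+p'^2+q^2+q'^2+\frac{s^2}{\e^2}p^2\Big)d\theta\le CQ.
\]
For $r\ge s$, redefine $f=(1+P)e^{i(\theta+\Theta)}$ with
$(P,\Theta)=(2-r/s)^+(p,q)$. This is a competitor in \eqref{I.def}, and it
equals $e^{i\theta}$ for $r\ge2s$. For $s<r<2s$, we expand
$(1+P)^2|\nabla\theta+\nabla\Theta|^2$ and use
$|P|s^{-2}\le P^2\e^{-2}+\e^2s^{-4}$ to obtain
\[
e(f)\le\frac1{2r^2}+\nabla\theta\cdot\nabla\Theta
+C\Big(|\nabla P|^2+|\nabla\Theta|^2+\frac{P^2}{\e^2}+\frac{\e^2}{s^4}\Big).
\]
The second term integrates to zero on every circle, and the last term has
integral at most $CQ+C\e^2/s^2$ over this annulus. Since $1/(2r^2)$ has integral
$\pi\ln(\sqrt\e/s)$ over $B_{\sqrt\e}\setminus B_s$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.coerc}]
The quantities $\E,\lambda,\eta,F,D$ and $\|1-|u|^2\|_2$ are continuous on
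$U+H^1$, and \eqref{H} is an open condition. So we may assume that
$u\in U+C_c^\infty$. Let $\xi$ be given by Proposition \ref{P.loc}, and write
$|\xi-a|=\sum_k|\xi_k-a_k|$.

1. Since $\langle\mu_\xi,\Phi_k\rangle=2\pi(\xi_k-a_k)$ and
$\|\mu_\xi-\mu_a\|_*\le2\pi|\xi-a|$, we deduce from \eqref{loc} that
\[
2\pi|\xi-a|\le\eta(u)+\e^c,\qquad \lambda(u)\le2\pi|\xi-a|+\e^c .
\]
It remains to prove that $D(u)\le L|\xi-a|+\e^c$.

2. For $\e^{2/3}\le s\le\frac12\sqrt\e$, let
\[
Z(s)=\int_{\Omega_s(\xi)}e_{v_\xi}(u),\qquad\text{so that}\qquad
-Z'(s)=\sum_k\int_{\p B_s(\xi_k)}e_{v_\xi}(u)\,d\calH^1 .
\]
By \eqref{F.bd} and \eqref{loc}, the last term of \eqref{upper} is at most
$L\ell\e^{1/12}$. Also $|W(a)-W(\xi)|\le L|\xi-a|$. Thus \eqref{upper} and
\eqref{F.split} give
\begin{equation}\label{budget}
Z(s)+\sum_k\int_{B_s(\xi_k)}e(u_k)\le n\Big(I-\pi\ln\frac{\sqrt\e}s\Big)+L|\xi-a|+\e^c.
\end{equation}
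In particular $Z(s)\le L\ell$. If $s$ satisfies \eqref{good}, then Lemma
\ref{L.glue} applies to each $u_k$ on $B_s(\xi_k)$. In polar coordinates about
$\xi_k$ we have $v_\xi=\nabla\theta+\nabla\psi_k$, so that
$e(u_ke^{-i\theta})=e_{v_\xi}(u)$. When the lemma is inserted in
\eqref{budget}, the terms containing $I$ cancel, and we are left with
\begin{equation}\label{hole}
Z(s)\le\Sigma-CsZ'(s),\qquad \Sigma:=L|\xi-a|+\e^c .
\end{equation}

3. Let $\e^{2/3}\le\sigma\le\frac14\sqrt\e$. The radii satisfying \eqref{good}
fill at least half of the interval $(\sigma,2\sigma)$, so one of them has
$-sZ'(s)\le4(Z(\sigma)-Z(2\sigma))$. As $Z$ is nonincreasing, \eqref{hole}
implies that $Z(2\sigma)\le\Sigma+C_1(Z(\sigma)-Z(2\sigma))$ for an absolute
constant $C_1$. Equivalently,
\[
Z(2\sigma)-\Sigma\le\frac{C_1}{1+C_1}\,\big(Z(\sigma)-\Sigma\big).
\]
Starting from $\sigma=\e^{2/3}$, we can apply this at least $c\ell$ times. We
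conclude that
\[
Z\big(\tfrac12\sqrt\e\big)\le\Sigma+\e^cZ(\e^{2/3})\le L|\xi-a|+\e^c.
\]

4. Finally, $\Omega_\rho(a)\subset\Omega_{\sqrt\e/2}(\xi)$, and on
$\Omega_\rho(a)$ we have
\[
e_{v_a}(u)\le2e_{v_\xi}(u)+|u|^2|v_a-v_\xi|^2,\qquad
|v_a-v_\xi|\le\frac{L|\xi-a|}{(1+|x|)^2}.
\]
Integrating and using \eqref{F.bd}, we obtain
$D(u)\le2Z(\frac12\sqrt\e)+L|\xi-a|^2$. Since $|\xi-a|\le L$, the proof is
complete.
\end{proof}

\section{Vortex dynamics}\label{S.dyn}

In this section we prove Theorem \ref{T2}. We write $u(t)=u_\e(-t/2)$,
$j=j(u(t))$ and $v=v_{a(t)}$. The quantities $\lambda,\eta,D,F$ are evaluated
at $u(t)$ and $a(t)$. We treat $t\ge0$; negative times are handled in the same
way.

With this scaling of time, conservation of mass and momentum read
\begin{equation}\label{laws}
\p_t|u|^2+\dv j=0,\qquad
\frac d{dt}\int X\cdot j=\int\p_tX\cdot j+\int\nabla X:(\nabla u\otimes\nabla u).
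\end{equation}
Here $X(t,x)$ is any smooth divergence-free field with compact support in $x$,
and $\nabla u\otimes\nabla u$ has entries $(\p_ku,\p_mu)$. These standard
identities hold for solutions in $C(\R;U+H^1)$. To see this, one mollifies
\eqref{nls} in $x$ and passes to the limit, noting that the nonlinear term
belongs to $C(\R;L^2_{loc})$.

By \eqref{cont}, $\lambda$ is continuous in $t$, and by Lemma \ref{L.data},
$\lambda(0)\le\e^c$. Let $t_*\in(0,T]$ be the largest time such that
$\lambda<1/\ell$ on $[0,t_*)$. Since $\E$ is conserved, Proposition
\ref{P.coerc} applies at every $t\in[0,t_*)$.

\begin{lemma}\label{L.linear}
Let $\zeta(t,x)$ be a smooth vector field supported in $|x|\le L$, with
$|\zeta|+|\nabla\zeta|+|\p_t\zeta|\le L$. Then for $0\le t<t_*$,
\[
\Big|\int_0^t\!\!\int\zeta\cdot(j-v)\Big|\le L\int_0^t\lambda+\e^c .
\]
\end{lemma}

\begin{proof}
Let $Y=\frac1{2\pi}\ln|\cdot|*\zeta$. Then
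\[
\zeta=\Delta Y=\nabla\dv Y+\nabla^\perp\curl Y,\qquad
|\nabla Y|+|\nabla^2Y|+|\p_t\nabla Y|\le\frac L{1+|x|}.
\]
Setting $\alpha=\chi(\e x)\dv Y$ and $\beta=\chi(\e x)\curl Y$, we have
\[
\zeta=\nabla\alpha+\nabla^\perp\beta+\zeta_\infty,
\]
where $\zeta_\infty$ is supported in $1/\e\le|x|\le2/\e$ and
$|\zeta_\infty|\le L\e^2$. We estimate the three parts in turn.

Since $\dv v=0$, conservation of mass gives
\[
\int_0^t\!\!\int\nabla\alpha\cdot(j-v)
=\Big[\int\alpha\,(|u|^2-1)\Big]_0^t-\int_0^t\!\!\int\p_t\alpha\,(|u|^2-1).
\]
This is $O(\e^c)$, by \eqref{F.bd} and the bound
$\|\alpha\|_2+\|\p_t\alpha\|_2\le L\sqrt\ell$. Next,
$\|\beta\|_{X_{\ln}}\le L$, so
\[
\Big|\int\nabla^\perp\beta\cdot(j-v)\Big|
=|\langle\omega(u)-\mu_a,\beta\rangle|\le L\lambda .
\]
Finally, $j-v=(iu,\nabla u-ivu)+(|u|^2-1)v$. On the support of $\zeta_\infty$ we
have $|v|\le1$, and hence $|j-v|\le C\big(e_v(u)^{1/2}+e_v(u)\big)$. Therefore
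\[
\int|\zeta_\infty||j-v|\le C\|\zeta_\infty\|_2\sqrt F+C\|\zeta_\infty\|_\infty F\le\e^c.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $k$ and a unit vector $b$, and let $\varphi=b\cdot\Phi_k$ and
$X=\nabla^\perp\varphi$. Then $\langle\omega(u),\varphi\rangle=-\int X\cdot j$.
Since $X=b^\perp$ in $B_\rho(a_k)$, both $\nabla X$ and $\p_tX$ are supported in
the annulus $\rho\le|x-a_k|\le2\rho$, which lies in $\Omega_\rho(a)$.

1. We first check that $v$ satisfies the momentum law exactly:
\begin{equation}\label{exact}
\int\p_tX\cdot v+\int\nabla X:(v\otimes v)=0 .
\end{equation}
The first integral is $-\langle\mu_a,\p_t\varphi\rangle=2\pi\,b\cdot\dot a_k$.
The tensor $S=v\otimes v-\frac12|v|^2\mathrm{Id}$ is divergence free away from the
vortices, and $\dv X=0$. So for any $s<\rho$ the second integral equals
$-\int_{\p B_s(a_k)}\nu\cdot Sb^\perp\,d\calH^1$, where $\nu=(x-a_k)/s$. By
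\eqref{ODE} we have $v=\nu^\perp/s+\dot a_k+O(s)$ on this circle, whence
\[
\nu\cdot Sb^\perp=-\frac{b^\perp\cdot\nu}{2s^2}+\frac{b\cdot\dot a_k}s+O(1).
\]
Letting $s\to0$, we find that the second integral is $-2\pi\,b\cdot\dot a_k$.
This proves \eqref{exact}.

2. Write $\nabla_vu=\nabla u-ivu$. Then
\[
\nabla u\otimes\nabla u=v\otimes v+v\otimes(j-v)+(j-v)\otimes v
+\nabla_vu\otimes\nabla_vu+(1-|u|^2)\,v\otimes v .
\]
We insert this in \eqref{laws} and subtract \eqref{exact}. With
$\zeta=\p_tX+(\nabla X+\nabla X^T)v$, the result is
\[
\frac d{dt}\int X\cdot j=\int\zeta\cdot(j-v)
+\int\nabla X:\big(\nabla_vu\otimes\nabla_vu+(1-|u|^2)\,v\otimes v\big).
\]
For $t<t_*$, the last integral is bounded in absolute value by $LD+\e^c$, in
view of \eqref{F.bd}. The field $\zeta$ satisfies the hypotheses of Lemma
\ref{L.linear}.

3. Now integrate in time, take the supremum over $b$, and sum over $k$. Since
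$\eta(0)\le L\lambda(0)\le\e^c$, we obtain for $t<t_*$
\[
\eta(t)\le\e^c+L\int_0^t(\lambda+D)\ \overset{\eqref{coerc}}\le\ \e^c+L\int_0^t\eta .
\]
By Gr\"onwall's inequality, $\eta\le\e^c\exp(LT)$ on $[0,t_*)$. Then
\eqref{Lsmall} and \eqref{coerc} show that $\lambda\le\e^c$ there, after
decreasing $c$. As $\lambda$ is continuous and $\e^c<1/\ell$, it follows that
$t_*=T$ and that $\lambda\le\e^c$ on $[0,T]$.
\end{proof}

\section{hydrodynamic limit}\label{S.hydro}

\begin{proof}[Proof of Theorem \ref{T1}]
1. Continuity of $\widetilde\omega_\e$ follows from \eqref{cont}. Define the
probability measures
\[
\omega^\e(t)=\frac1n\sum_k\delta_{a_k(t/(2\pi n))}.
\]
By Theorem \ref{T2},
$\sup_{|t|\le T}\|\widetilde\omega_\e(t)-\omega^\e(t)\|_*\le\e^c$. It therefore
suffices to prove the remaining assertions for $\omega^\e$. By \eqref{ODE} and
the oddness of $K$, the measures $\omega^\e$ satisfy \eqref{weak} exactly, for
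every smooth $\psi$.

2. Consider the Kantorovich distance
$d_1(\mu,\mu')=\sup\{\langle\mu-\mu',\psi\rangle:\operatorname{Lip}\psi\le1\}$,
which dominates $\|\mu-\mu'\|_*$. Each $\omega^\e(t)$ belongs to the set of
probability measures with second moment at most $M_0$, and this set is compact
for $d_1$. Mollifying a $1$-Lipschitz function at scale $r$ changes it by at
most $r$ and yields second derivatives bounded by $C/r$. Since
$|H_\psi|\le C\|\nabla^2\psi\|_\infty$, it follows from \eqref{weak} that
\[
d_1(\omega^\e(t),\omega^\e(t'))\le2r+C|t-t'|/r\qquad\text{for all }r>0.
\]
By the Arzel\`a-Ascoli theorem, every sequence $\e\to0$ has a subsequence along
which $\omega^\e$ converges for $d_1$, uniformly on $[-T,T]$.

3. Let $\omega$ be such a limit. Then $\omega(0)=\omega_0$, and each $\omega(t)$
is a probability measure with second moment at most $M_0$. By \eqref{Lambda},
for every $M>0$,
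\[
\iint\min\big(\Lambda(|x-y|),M\big)\,d\omega^\e(t)\,d\omega^\e(t)\le3M_0+\frac Mn .
\]
Letting $\e\to0$ and then $M\to\infty$, we find that
$\iint\Lambda(|x-y|)\,d\omega(t)\,d\omega(t)\le3M_0$. The kernel of
$(1-\Delta)^{-1}$ is bounded by $C\Lambda(|x-y|)$, so $\omega(t)\in H^{-1}$.
Moreover, $\omega(t)\otimes\omega(t)$ gives no mass to the diagonal. For
$\psi\in C_c^\infty$, the function $H_\psi$ is bounded, and is continuous off
the diagonal. Hence for every $t$,
\[
\iint H_\psi\,d\omega^\e(t)\,d\omega^\e(t)\to\iint H_\psi\,d\omega(t)\,d\omega(t).
\]
By dominated convergence in $t$, the identity \eqref{weak} passes to the limit.
\end{proof}

\end{document}
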